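\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cb}{\overline{\mathbb C}}

\begin{document}
\title{A short proof of Kalvin's formula for determinants of Laplacians
on spheres triangulated by Belyi functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kalvin's formula for the determinant of the
Friedrichs Laplacian on a sphere assembled from constant curvature double
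triangles according to a Belyi function. We compare two metrics on the target
sphere, and then their two pullbacks. The curvature integrals cancel, leaving
one algebraic identity that is the same at every vertex. We also give a direct
heat kernel proof of the comparison formula used in this argument, so that no
gluing formula and no determinant of a boundary value problem is needed.
\end{abstract}

\section{Introduction}

We revisit the spectral determinant of a sphere triangulated by a Belyi function
$f$. Its metric is the pullback $f^*m_{\pmb\beta}$ of the metric
$m_{\pmb\beta}$ of a hyperbolic, flat, or spherical double triangle.
Kalvin~\cite[Theorem~2.1]{K} expressed the determinant for $f^*m_{\pmb\beta}$
through the one for $m_{\pmb\beta}$, which is known in closed form~\cite{KCV}.
His formula yields the determinants of the Platonic surfaces, and it enters the
recent evaluation of the determinant of the Bolza surface~\cite{KBolza}. Our
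purpose is to prove the same formula more simply.

The proof in~\cite{K}, the only one known to us, refers each of the two spheres
to the Euclidean metric of its own affine coordinate. These background metrics
have infinite area, so an anomaly formula is first derived by cutting along a
large circle. This takes the BFK gluing formula~\cite{BFK} and the singular
Polyakov--Alvarez formula of~\cite{KJFA}. Since the backgrounds are not related
by $f$, an integral of $\log|f'|$ is left over. It is evaluated through the
leading coefficients of $f$ at the vertices, and the terms are regrouped in
four separate cases. Finally, the resulting constant is computed a second time,
from the formula of~\cite{KJFA} for flat polyhedra.

Our main point is to take a background metric on the cover that is itself a
pullback. Then the integral over the cover is exactly $\deg f$ times the
integral over the base, and neither has to be computed. The coefficients of $f$
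never appear, and all vertices are treated alike. For smooth metrics on the
base and for partition functions defined by Hadamard renormalization, the
analogous transformation law was proved by Estienne and Lin~\cite{EL}, following
the physics of twist fields. The choice of the equilateral metric to fix the
remaining constant is taken from~\cite{K}. For pullback determinants studied by
moving the branch points, see~\cite{KJGA,Liou}.

The argument rests on one analytic statement, the comparison formula for two
conical metrics on a closed surface. This formula is also due to
Kalvin~\cite{KJFA}, who derived it from BFK gluing, the Polyakov--Alvarez
formula, the determinant of a flat cone, and an analysis of shrinking singular
disks. To show that no difficulty is concealed there, we prove it without these
tools. We run Polyakov's variational argument (see~\cite{OPS}) with a
logarithmically singular conformal factor. This idea was used heuristically
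in~\cite{AS} and rigorously for flat sectors and cones in~\cite{AR,AKR}; the
paper~\cite{AKR} also treats smooth factors on conical surfaces, and~\cite{KK}
gives a variational proof for flat polyhedra. We leave the contribution of a
changing angle unevaluated and read it off from a spindle, much as spindles are
used to evaluate cones in~\cite{KCCM}.

Section~\ref{S2} fixes the notation and states the theorem. Section~\ref{S3}
deduces it from the comparison formula; a reader who accepts the results
of~\cite{KJFA}, as~\cite{K} does, may stop there. Section~\ref{S4} proves the
comparison formula, and Section~\ref{S5} checks the result on an example.

\section{Preliminaries and main result}\label{S2}

\subsection{Conical metrics and double triangles}

Let $P\subset\Cb$ be a finite nonempty set of marked points. We call a conformal
metric $m$ \emph{conical} if it is smooth off $P$ and every $p\in P$ is the
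centre of a holomorphic coordinate $y$ in which
\begin{equation}\label{model}
m=\frac{4a^2|y|^{2a-2}|dy|^2}{(1+K_p|y|^{2a})^2},\qquad a>0,\quad K_p\in\mathbb R.
\end{equation}
This is a cone of angle $2\pi a$ and curvature $K_p$; the value $a=1$ is allowed.
Pullbacks of conical metrics by nonconstant rational functions ramified only
over $P$ are conical. So is a metric of the local form
$|w|^{2a-2}|g(w)|^2|dw|^2$ with $g$ holomorphic and $g(0)\neq0$: take $K_p=0$ and
\begin{equation}\label{develop}
2y^a=\int_0^w v^{a-1}g(v)\,dv=a^{-1}g(0)\,w^a(1+O(w)).
\end{equation}

Given any holomorphic coordinate $w$ centred at $p$, write
\[
m=|w|^{2a-2}e^{2c+o(1)}|dw|^2,\qquad \kappa=c/a.
\]
We call $(a,\kappa)$ the \emph{data} of $m$ at $p$. A change of coordinate
$w=\lambda w'+\dots$ adds $\log|\lambda|$ to $\kappa$ for every metric. Hence
the difference of the values of $\kappa$ for two metrics does not depend on the
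coordinate.

Let $\Delta_m\geq0$ be the Friedrichs Laplacian, $S$ the area, $dA$ the area
form, and $K$ the Gaussian curvature off $P$. The determinant is
$\det\Delta_m=e^{-\zeta'(0)}$, where $\zeta(s)=\sum_{j\geq1}\lambda_j^{-s}$ is
formed from the positive eigenvalues. The definition rests on the standard
expansion~\cite{Ch,BS} (see also~\cite{KJFA})
\begin{equation}\label{trace}
\Tr e^{-t\Delta_m}=\frac{S}{4\pi t}+\zeta(0)+1+O(t^\epsilon),\qquad t\to0^+,
\end{equation}
valid with some $\epsilon>0$.

A double triangle is the sphere $\Cb_z$ with a unit area, constant curvature
conical metric $m_{\pmb\beta}=e^{2\phi}|dz|^2$ whose angles at
$j=0,1,\infty$ are $2\pi(\beta_j+1)$, where $\beta_j\in(-1,0]$. Define $\phi_j$ by
\[
\phi=\beta_j\log|z-j|+\phi_j+o(1)\ \ (z\to j=0,1),\qquad
\phi=-(\beta_\infty+2)\log|z|+\phi_\infty+o(1)\ \ (z\to\infty).
\]
On $\Cb_z$ we always use the coordinates $z$, $z-1$, $1/z$ at the three marked
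points. The data of $m_{\pmb\beta}$ at $j$ are then
\begin{equation}\label{data}
a=\beta_j+1,\qquad \kappa=\phi_j/(\beta_j+1).
\end{equation}
Closed expressions for $\phi_j$ and for the determinant
$\det\Delta_{\pmb\beta}$ of this metric follow from~\cite{KCV}. They play no
part in the proof.

\subsection{Determinants of triangulated spheres}

Let $\zeta_R$ be the Riemann zeta function and
$\zeta_B(s;a,1,1)=\sum_{j\geq0,\,\ell\geq1}(aj+\ell)^{-s}$ the Barnes double zeta
function. For $\beta>-1$ put
\begin{align*}
\mathcal C(\beta)&=2\zeta_B'(0;\beta+1,1,1)-2\zeta_R'(-1)
 -\frac{\beta^2}{6(\beta+1)}\log2-\frac\beta{12}+\frac12\log(\beta+1),\\
\mathbf C&=\frac16-\frac43\log2-4\zeta_R'(-1)-\log\pi .
\end{align*}
Since $\zeta_B(s;1,1,1)=\zeta_R(s-1)$, we have $\mathcal C(0)=0$.

Let $f:\Cb_x\to\Cb_z$ be a Belyi function of degree $N$, that is, a nonconstant
rational function ramified only over $\{0,1,\infty\}$. Let $x_1,\dots,x_n$ be the
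preimages of these three points, and let $\nu_k$ be the local degree of $f$ at
$x_k$ (in the notation of~\cite{K}, $\nu_k=\ord_kf+1$). Counting preimages and
using the Riemann--Hurwitz formula, we get
\begin{equation}\label{count}
\sum_{k:\,f(x_k)=j}\nu_k=N\quad(j=0,1,\infty),\qquad n=N+2.
\end{equation}
A prime on a sum or a product means that $x_k=\infty$ is omitted.

\begin{theorem}[Kalvin~\cite{K}]\label{main}
Suppose that $f(\infty)\in\{0,1,\infty\}$, and put
$\alpha_k=\nu_k(\beta_{f(x_k)}+1)$. The Friedrichs Laplacian
$\Delta_{f^*\pmb\beta}$ of the metric $f^*m_{\pmb\beta}$ satisfies
\begin{equation}\label{formula}
\begin{aligned}
\log\frac{\det\Delta_{f^*\pmb\beta}}{N}={}&N\log\det\Delta_{\pmb\beta}
+\frac16\sum_k\Bigl(\nu_k-\frac1{\nu_k}\Bigr)\frac{\phi_{f(x_k)}}{\beta_{f(x_k)}+1}\\
&-\frac16\sum_k\Bigl(\alpha_k+\frac1{\alpha_k}\Bigr)\log\nu_k\\
&-\sum_k\bigl(\mathcal C(\alpha_k-1)-\nu_k\,\mathcal C(\beta_{f(x_k)})\bigr)
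-(N-1)\mathbf C+C_f,
\end{aligned}
\end{equation}
where
\begin{equation}\label{Cf}
\begin{aligned}
C_f={}&\frac1{18}\sideset{}{'}\sum_k\ \sideset{}{'}\sum_{\ell\neq k}
\frac{(\nu_k-3)(\nu_\ell-3)}{\nu_k}\log|x_k-x_\ell|
+\frac16\Bigl(N-\sum_k\frac3{\nu_k}\Bigr)\log A_f\\
&+\frac16\sum_k\Bigl(\frac{\nu_k}3+\frac3{\nu_k}\Bigr)\log\nu_k,
\end{aligned}
\end{equation}
and $A_f$ is the constant
\[
A_f=\frac{|f(x)|^{-2/3}|f(x)-1|^{-2/3}|f'(x)|}{\prod_k'|x-x_k|^{\nu_k/3-1}}.
\]
\end{theorem}

\section{Proof of the main result}\label{S3}

For a conical metric $m$ we set
\[
D(m)=\log\frac{\det\Delta_m}{S},\qquad
F(m)=D(m)+\sum_{p\in P}\mathcal C(a-1)-\mathbf C.
\]
In sums over $P$, the data are always those at the point $p$. The next
proposition is proved in Section~\ref{S4}. Its first part
is~\cite[Corollary~1.3]{KJFA} with the local terms factored, and its second part
is classical.

\begin{proposition}[Comparison formula]\label{comp}
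Let $m$ and $\tilde m=e^{2\sigma}m$ be conical metrics with the same marked
points and with data $(a,\kappa)$ and $(\tilde a,\tilde\kappa)$. Then
$F(\tilde m)-F(m)=\Lambda(m,\tilde m)$, where
\begin{equation}\label{Lambda}
\Lambda(m,\tilde m)=-\frac1{12\pi}\int\sigma\,(K\,dA+\tilde K\,d\tilde A)
+\frac16\sum_{p\in P}(a\tilde a-1)(\tilde\kappa-\kappa).
\end{equation}
The round metric $m_\circ=4(1+|x|^2)^{-2}|dx|^2$ has
$F(m_\circ)=\frac13-\frac23\log2$.
\end{proposition}

\subsection{An invariant of the covering}

For a conical metric $m$ on $\Cb_z$ with marked points $0,1,\infty$, put
\begin{gather*}
R(m)=F(f^*m)-NF(m)-\frac16\sum_kT_k(m),\\
T_k(m)=\Bigl(\nu_k-\frac1{\nu_k}\Bigr)\kappa
-\Bigl(\nu_ka+\frac1{\nu_ka}\Bigr)\log\nu_k,
\end{gather*}
where $(a,\kappa)$ are the data of $m$ at $f(x_k)$. The metric
$f^*m_{\pmb\beta}$ has area $N$ and angles $2\pi\alpha_k$. So,
by~\eqref{data} and~\eqref{count}, the equality~\eqref{formula} says exactly
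that $R(m_{\pmb\beta})=C_f$.

\begin{proposition}\label{inv}
The number $R(m)$ does not depend on $m$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{comp} to the pair $f^*m$, $f^*\tilde m$, and subtract $N$
times the same formula for $m$, $\tilde m$. The first integrand is the pullback
of the second, so the integrals cancel.

Let $\nu=\nu_k$, let $w$ be the coordinate at $f(x_k)$, and choose a coordinate
$\eta$ at $x_k$ with $w\circ f=\eta^\nu$. Then
$f^*m=\nu^2|\eta|^{2\nu a-2}e^{2c+o(1)}|d\eta|^2$ has the data
$\bigl(\nu a,\ \frac\kappa\nu+\frac{\log\nu}{\nu a}\bigr)$, and likewise for
$f^*\tilde m$. By~\eqref{count}, we can assign to $x_k$ exactly $\nu$ of the $N$
copies of the local term at $f(x_k)$. Thus $x_k$ contributes one sixth of
\[
(\nu^2a\tilde a-1)\Bigl(\frac{\tilde\kappa-\kappa}\nu
+\frac{\log\nu}{\nu\tilde a}-\frac{\log\nu}{\nu a}\Bigr)
-\nu(a\tilde a-1)(\tilde\kappa-\kappa)=T_k(\tilde m)-T_k(m).
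\]
Summing over $k$ gives $R(\tilde m)=R(m)$.
\end{proof}

\subsection{Evaluation on the equilateral triangulation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{inv}, it suffices to show that $R(m_\triangle)=C_f$ for the
flat metric $m_\triangle=|z(z-1)|^{-4/3}|dz|^2$, whose data are $(\frac13,0)$ at
all three points.

Put $b_k=\nu_k/3-1$, so that $\sum_kb_k=-2$ by~\eqref{count}. The rational
function $(f')^3f^{-2}(f-1)^{-2}$ has order $3b_k$ at each finite $x_k$, and no
other finite zeros or poles. Hence $A_f$ is constant and
\[
f^*m_\triangle=A_f^2\sideset{}{'}\prod_k|x-x_k|^{2b_k}|dx|^2.
\]
In the coordinates $x-x_k$ and $1/x$, the data of $f^*m_\triangle$ are
$(b_k+1,\frac{c_k}{b_k+1})$ and those of $m_\circ$ are $(1,\log2-l_k)$. Here
\[
c_k=\log A_f+\sideset{}{'}\sum_{\ell\neq k}b_\ell\log|x_k-x_\ell|,
\qquad l_k=\log(1+|x_k|^2)
\]
for finite $x_k$, while $c_k=\log A_f$ and $l_k=0$ for $x_k=\infty$.

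We have $f^*m_\triangle=e^{2\sigma}m_\circ$ with
$\sigma=\log\frac{A_f}2+\log(1+|x|^2)+\sum_k'b_k\log|x-x_k|$. The mean values of
$\log(1+|x|^2)$ and $\log|x-x_k|$ over the round sphere are
\[
\int_0^\infty\frac{\log(1+s)}{(1+s)^2}\,ds=1,\qquad
\frac12\int_0^\infty\frac{\log\max(s,|x_k|^2)}{(1+s)^2}\,ds=\frac{l_k}2 .
\]
Proposition~\ref{comp} therefore gives
\begin{align*}
F(f^*m_\triangle)&=\frac13-\frac23\log2
-\frac13\Bigl(\log\frac{A_f}2+1+\sum_k\frac{b_kl_k}2\Bigr)
+\frac16\sum_kb_k\Bigl(\frac{c_k}{b_k+1}-\log2+l_k\Bigr)\\
&=\frac16\sum_k\Bigl(1-\frac3{\nu_k}\Bigr)c_k-\frac13\log A_f .
\end{align*}
Since $n-2=N$, this is the first line of~\eqref{Cf}. The special case $f(x)=x$
shows that $F(m_\triangle)=0$. Finally, $-\frac16\sum_kT_k(m_\triangle)$ is the
second line of~\eqref{Cf}. Hence $R(m_\triangle)=C_f$.
\end{proof}

\begin{remark}
The proof gives~\eqref{formula} for every unit area conical metric with marked
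points $0,1,\infty$. Its orders $\beta_j>-1$ are arbitrary, and its curvature
need be constant only near these points.
\end{remark}

\section{Heat kernels, spindles, and the comparison formula}\label{S4}

We first obtain the comparison formula with an unspecified function of the angle
in place of $\mathcal C$, and then identify that function.

\subsection{The formula holds with some function of the angle}

We use three standard facts about heat kernels $p_t(x,x')$ for $0<t\leq1$.
\begin{itemize}
\item[(H1)] On a surface bi-Lipschitz equivalent to the round sphere or to the
plane, $p_t(x,x')\leq Ct^{-1}e^{-\dist(x,x')^2/Ct}$, where $C$ depends only on
the Lipschitz constants~\cite{SC}.
\item[(H2)] At the centre of a smooth geodesic disk, the diagonal value of the
Dirichlet heat kernel is $\frac1{4\pi t}+\frac K{12\pi}+O(t)$, uniformly over
disks of fixed radius and uniformly bounded geometry~\cite{MS}.
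\item[(H3)] On the infinite flat cone of angle $2\pi a$, at distance $r$ from
the tip, $p_t(x,x)-\frac1{4\pi t}=t^{-1}H_a(r/\sqrt t)$. The function
$H_a(\rho)$ is continuous in $(a,\rho)$, and
$2\pi a\int_0^\infty H_a(\rho)\rho\,d\rho=\frac1{12}(\frac1a-a)$; see~\cite{Ch}.
\end{itemize}

Let $m_0$ and $m_1=e^{2\sigma}m_0$ be conical metrics. We consider the path
$m_u=e^{2u\sigma}m_0$, $0\leq u\leq1$, in two cases:
\begin{itemize}
\item[(I)] $m_0$ and $m_1$ are both flat near $P$;
\item[(II)] near each $p\in P$, the metric $m_1$ has the form~\eqref{model} and
$\sigma=-\log(1+K_p|y|^{2a})$.
\end{itemize}
In case~(II) we call $m_0$ a \emph{flattening} of $m_1$: it is flat near $P$ and
has the same data. Every conical metric has a flattening.

In what follows, $a,c,\kappa$, the heat kernel, and the distance $r$ to $P$
refer to $m_u$, and a dot denotes $\partial_u$. Note that $a$, $c$, and
$K_u\,dA_u$ are affine in $u$. Put $q_t(x)=p_t(x,x)-\frac1{4\pi t}$, and let
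$\gamma$ be Euler's constant.

\begin{lemma}\label{heat}
There is a universal continuous function $\theta$ on $(0,\infty)$ such that in
both cases, as $t\to0^+$ and uniformly in $u$,
\begin{multline*}
2\int\sigma q_t\,dA_u=\frac1{6\pi}\int\sigma K_u\,dA_u\\
+\sum_{p\in P}\Bigl(\frac{1-a^2}6\,\dot\kappa+\dot a\,\theta(a)
+\frac{(1-a^2)\dot a}{12a^2}(\log t+\gamma)\Bigr)+o(1).
\end{multline*}
\end{lemma}

\begin{proof}
All estimates below are uniform in $u$. In disjoint coordinate disks $|w|\leq1$
about the marked points we have $m_u=|w|^{2a-2}e^{2h}|dw|^2$, where $h$ and all
its derivatives in $\log|w|$ and $\arg w$ are bounded. The map
$w\mapsto w|w|^{a-1}$, extended by the identity, shows that (H1) applies to
$m_u$. It applies to infinite cones for the same reason. If $p^B_t$ is the
Dirichlet kernel of the ball $B$ of radius $\varrho$ about $x$, the maximum
principle and (H1) give
\begin{equation}\label{local}
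0\leq p_t(x,x)-p_t^B(x,x)\leq\sup_{s\leq t,\ x'\in\partial B}p_s(x',x)
\leq Ct/\varrho^4 .
\end{equation}
For a small fixed $\delta>0$, the ball of radius $\delta r$ about $x$ has bounded
geometry after rescaling by $1/r$. So (H1), (H2), and~\eqref{local} imply
\begin{equation}\label{q}
|q_t|\leq C/t\ \text{ everywhere},\qquad
\Bigl|q_t-\frac{K_u}{12\pi}\Bigr|\leq Ct/r^4\ \text{ for } t\leq r^2 .
\end{equation}
On the infinite cone the same argument gives
$|H_a(\rho)|\leq C\min(1,\rho^{-4})$, locally uniformly in $a$.

In case~(II) the sum over $P$ vanishes. Here $K_u$ is bounded, so
$|q_t|\leq C/r^2$ by~\eqref{q}. Since $\sigma=O(r^2)$, the product $\sigma q_t$
is bounded. It tends to $\sigma K_u/12\pi$ locally uniformly off $P$, and the
assertion follows.

In case~(I), by~\eqref{develop} and after decreasing $\delta$, the region
$r<3\delta$ consists of flat cones, on which $ar=e^c|w|^a(1+O(|w|))$. There
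\[
\sigma=\dot a\log|w|+\dot c+O(|w|)
=\frac{\dot a}a\log(ar)+a\dot\kappa+O(r^{1/a}).
\]
By~\eqref{q}, the region $r\geq\delta$ contributes the curvature integral, up to
$O(t)$. For $r<\delta$ we apply~\eqref{local} with $\varrho=\delta$ both to $m_u$
and to the infinite cone, and get $q_t=t^{-1}H_a(r/\sqrt t)+O(t)$. After the
substitution $r=\rho\sqrt t$, the contribution of the cone at $p$ is
\[
2\pi a\int_0^\infty\Bigl(\frac{\dot a}a\log(a^2\rho^2t)+2a\dot\kappa\Bigr)
H_a(\rho)\rho\,d\rho+o(1).
\]
By (H3) this has the required form, with
$\theta(a)=2\pi\int_0^\infty(\log(a^2\rho^2)-\gamma)H_a(\rho)\rho\,d\rho$.
\end{proof}

\begin{lemma}\label{Theta}
Put $\Theta(a)=\int_1^a\theta$. Any two conical metrics with the same marked
points satisfy
\begin{equation}\label{withTheta}
D(\tilde m)-D(m)+\sum_{p\in P}\bigl(\Theta(\tilde a)-\Theta(a)\bigr)
=\Lambda(m,\tilde m).
\end{equation}
\end{lemma}

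\begin{proof}
First let $(m,\tilde m)=(m_0,m_1)$ be as in (I) or (II), and set
\[
L_u(t)=\log S_u-\frac{S_u}{4\pi t}
+\sum_{j\geq1}\int_{t\lambda_j(u)}^\infty e^{-s}\,\frac{ds}s .
\]
For $u=0,1$, split the Mellin integral for $\Gamma(s)\zeta_u(s)$ at $t$ and
use~\eqref{trace}. This gives
\begin{equation}\label{L}
L_u(t)=-\zeta_u(0)(\log t+\gamma)-D(m_u)+o(1),\qquad t\to0^+ .
\end{equation}

The Dirichlet integral is conformally invariant, points have zero capacity, and
the density of $dA_u$ with respect to the round metric is an analytic function
of $u$ with values in $L^{1+\epsilon}$ for some $\epsilon>0$. So the Friedrichs
form domain is $H^1(\Cb)$ for all $u$, and the numbers $1/\lambda_j(u)$ are the
eigenvalues of the analytic family of compact forms
$\int\psi^2dA_u-S_u^{-1}(\int\psi\,dA_u)^2$ on $H^1(\Cb)/\mathbb R$ with the
Dirichlet norm. By analytic perturbation theory~\cite[Chapter~VII]{Kato}, each
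$\lambda_j$ is continuous and piecewise analytic, and
$\dot\lambda_j=-2\lambda_j\int\sigma\psi_j^2\,dA_u$ for suitable
$L^2(dA_u)$-orthonormal eigenfunctions $\psi_j$.

The $j$th term of $L_u(t)$ thus has derivative
$2e^{-t\lambda_j}\int\sigma\psi_j^2\,dA_u$, and $\log S_u$ supplies the
corresponding term for the constant eigenfunction. Since $p_t\leq C/t$ and
$\int|\sigma|\,dA_u$ is bounded, we may integrate in $u$ and sum over $j$:
\[
L_1(t)-L_0(t)=\int_0^1\Bigl(2\int\sigma q_t\,dA_u\Bigr)du .
\]
Insert~\eqref{L} and Lemma~\ref{heat}, and equate the terms free of
$\log t+\gamma$. The mean of $K_u\,dA_u$ over $u$ is
$\frac12(K_0\,dA_0+K_1\,dA_1)$. The quantity
$a^2\dot\kappa=a\dot c-c\dot a=a_0a_1(\kappa_1-\kappa_0)$ is constant, so
\[
\int_0^1(a^2-1)\dot\kappa\,du=(a_0a_1-1)(\kappa_1-\kappa_0).
\]
This proves~\eqref{withTheta} in cases (I) and (II).

In general we pass from $m$ to $\tilde m$ through a flattening of each. Both
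sides of~\eqref{withTheta} are antisymmetric, so it holds for each of the three
steps. It remains to check that
$\Lambda(m,m'')=\Lambda(m,m')+\Lambda(m',m'')$ for $m'=e^{2\sigma}m$ and
$m''=e^{2\tau}m'$, when one of these two steps is a flattening or its inverse.
The local terms add up, because that step preserves the data. The integrals
differ by a multiple of $\int(\sigma\Delta_m\tau-\tau\Delta_m\sigma)\,dA$. This
vanishes by Green's formula, as the boundary terms on $|y|=\epsilon$ are
$O(\epsilon^{2a}|\log\epsilon|)$, with $y$ and $a$ those of the flattening.
\end{proof}

\subsection{Spindles}

The spindle $s_a$ is the metric~\eqref{model} with $K_p=1$ on the whole sphere,
with marked points $0$ and $\infty$. It has area $4\pi a$, and $s_1=m_\circ$.
Its determinant is known~\cite{SZ,Kl}. We include the calculation, which follows
the factorization method of~\cite{Dow}.

\begin{lemma}\label{spindle}
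$D(s_a)=\frac a2-4\zeta_B'(0;a,1,1)-\frac13\bigl(a+\frac1a\bigr)\log a-\log(4\pi a)$.
\end{lemma}

\begin{proof}
In polar coordinates $s_a=d\vartheta^2+a^2\sin^2\vartheta\,d\varphi^2$. A complete
system of eigenfunctions in $H^1$ is given by
$e^{i\ell\varphi}(\sin\vartheta)^{|\ell|/a}$ times Gegenbauer polynomials of
degree $j$ in $\cos\vartheta$. The eigenvalues are $\mu(\mu+1)$, where
$\mu=j+|\ell|/a$, $j\geq0$, $\ell\in\mathbb Z$. Write
$\zeta_B(s)=\zeta_B(s;a,1,1)$. Summing over $\mu>0$, we have
\[
Z_0(s):=\sum\mu^{-s}=\zeta_R(s)+2a^s\zeta_B(s),\qquad
Z_1(s):=\sum(\mu+1)^{-s}=Z_0(s)-1-2a^s\zeta_R(s).
\]
The function $\Gamma(s)\zeta_B(s)$ is the Mellin transform of
$(e^t-1)^{-1}(1-e^{-at})^{-1}$. Expanding at $t=0$, we see that $\zeta_B$ has
residue $1/a$ at $s=2$ and that $\zeta_B(0)=\frac1{12}(a+\frac1a)-\frac14$.
Moreover, $(\mu^{-s}-(\mu+1)^{-s})^2=s^2\mu^{-2s-2}(1+O(1/\mu))$ locally
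uniformly in $s$, and the errors are summable for $\Re s>-\frac12$. Summing and
continuing analytically to $s=0$, we obtain
\[
Z_0(2s)+Z_1(2s)-2\zeta(s)=s^2Z_0(2s+2)+O(s^2)=as+O(s^2).
\]
Hence
$\zeta'(0)=Z_0'(0)+Z_1'(0)-\frac a2=4\zeta_B'(0)+\frac13(a+\frac1a)\log a-\frac a2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{comp}]
Lemma~\ref{spindle} with $a=1$ gives the value of $F(m_\circ)$. By
Lemma~\ref{Theta}, it remains to show that $\Theta(a)=\mathcal C(a-1)$.

With $y=e^{\xi+i\varphi}$ we have $s_a=e^{2v_a}(d\xi^2+d\varphi^2)$, where
$v_a=\log(a/\cosh a\xi)$, and $K\,dA=-v_a''\,d\xi\,d\varphi$. The substitution
$T=\tanh a\xi$ and the asymptotics $v_a=\log(2a)-a|\xi|+o(1)$ give, respectively,
\[
\int_{\mathbb R}v_av_a''\,d\xi=2a\bigl(1-\log(2a)\bigr),\qquad
\bigl[v_av_1'-v_1v_a'\bigr]_{-\infty}^{\infty}=2\bigl(a\log2-\log(2a)\bigr).
\]
So the integral term of $\Lambda(s_1,s_a)$ equals
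\[
\frac16\int_{\mathbb R}(v_a-v_1)(v_a''+v_1'')\,d\xi
=\frac13\bigl(a-1-(a+1)\log a\bigr).
\]
Each of the two tips adds $\frac16(a-1)\bigl(\frac1a\log(2a)-\log2\bigr)$, and thus
\begin{equation}\label{Lspindle}
\Lambda(s_1,s_a)=\frac13\Bigl(a-1-\Bigl(a+\frac1a\Bigr)\log a
-\frac{(a-1)^2}a\log2\Bigr).
\end{equation}
Now~\eqref{withTheta} and Lemma~\ref{spindle} yield
\begin{align*}
2\Theta(a)&=\Lambda(s_1,s_a)-D(s_a)+D(s_1)\\
&=4\zeta_B'(0;a,1,1)-4\zeta_R'(-1)-\frac{(a-1)^2}{3a}\log2-\frac{a-1}6+\log a,
\end{align*}
which is $2\,\mathcal C(a-1)$.
\end{proof}

\section{An example}\label{S5}

By Proposition~\ref{inv}, the constant $C_f$ can be computed from any convenient
metric. This provides a check of~\eqref{Cf}.

\begin{example}[Cyclic triangulation]
Let $f(x)=x^N$, so that $f^*s_a=s_{Na}$. By Proposition~\ref{comp}
and~\eqref{Lspindle}, $F(s_a)=\frac a3-\frac13(a+\frac1a)\log(2a)$. Therefore
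\[
F(s_{Na})-NF(s_a)=\frac13\Bigl(N-\frac1N\Bigr)\frac{\log(2a)}a
-\frac13\Bigl(Na+\frac1{Na}\Bigr)\log N=\frac16\sum_kT_k(s_a),
\]
and $C_f=R(s_a)=0$. On the other hand, $A_f=N$, and the product of the distances
from one $N$th root of unity to the others is $N$. So~\eqref{Cf} gives
\[
C_f=\Bigl(\frac{2N}9-\Bigl(\frac N3+\frac1N\Bigr)
+\Bigl(\frac N9+\frac1N\Bigr)\Bigr)\log N=0 .
\]
\end{example}

\end{document}
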